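\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Nonlinearity and the noise limit of localized control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse controllers can hold an extended system near an unstable state only if
noise is weak. The tolerable noise is usually estimated as a power of the
transient amplification of the linearized dynamics. We prove that for the
Ginzburg-Landau equation in $d=2$ or $3$ dimensions the true limit follows no
such power law. When the controllers are a distance $l$ apart, the amplification
is at least $\exp(cl^d)$ for every control law. The nonlinear equation can
nevertheless be controlled at noise level $\exp(-Cl\log l)$, while no controller
works at level $\exp(-l/5)$. Between the linear and the nonlinear limits, the
smallest attainable deviation from the target scales as the cube root of the
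noise.
\end{abstract}

\maketitle

An unstable state of a large system can often be maintained by controllers that
act only at isolated sites. The basic design question is how far apart these
sites may be. Symmetry sets one restriction \cite{symmetry} and noise sets
another \cite{cml,egolf}. Grigoriev and Handel \cite{gh} analyzed the second in
terms of the nonnormality created by feedback. For the one-dimensional
Ginzburg-Landau equation (GLE) under pole placement or linear-quadratic control,
they found a transient amplification $\gamma$ that is exponential in the spacing
$l$. An argument of Egolf and Socolar \cite{egolf} then suggests that linear
control fails at noise of order $\gamma^{-3/2}$. Later work found that the
critical noise often follows a power of $\gamma$, with a nonuniversal exponent
\cite{hg}.

Rigorous estimates now exist for particular designs. In one dimension, a decay
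rate $\lambda$ can be imposed at cost $\exp(C\sqrt\lambda)$ on the heat equation
\cite{cn}, and with cost and inverse basin radius
$\exp(C\sqrt\lambda\log\lambda)$ on the cubic equation \cite{xxz}. Here
$\sqrt\lambda$ corresponds to $l$. In higher dimensions the available designs
let the number of inputs grow with the number of modes to be controlled
\cite{phan,xiang}. For linear networks with few inputs, the control energy is
known to be exponential in the number of modes per input
\cite{pzb,yan,olshevsky}. It is also known that nonlinear terms can restore
controllability \cite{coron,cgr,as}, but those results do not say how much noise
sparse controllers can tolerate. The purpose of this paper is to find that limit
in two and three dimensions, for the full nonlinear equation and over all
control laws.

We study the GLE on $\mathbb R^d$,
\begin{equation}
\label{gle}
\partial_t\phi=A\phi-\phi^3+f+\sum_{z\in Z}\sum_{i=1}^m u_{z,i}(t)\,g_i(x-z),
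\qquad A=\Delta+1 .
\end{equation}
The set of sites $Z$ is arbitrary, except that distinct sites are at least $l$
apart and every point lies within distance $l$ of a site. Each site has $m$
scalar inputs, whose profiles $g_i$ are bounded and supported in the unit ball.
The inputs are bounded on finite time intervals, uniformly in $z$, and $\phi$ is
the bounded mild solution. We write $\|\cdot\|$ for the supremum norm and
$\langle\cdot,\cdot\rangle$ for the integral of a product. The positive
constants $c$ and $C$ depend only on $d$, and $C$ may change from line to line.

A disturbance of level $\sigma$ is any initial state and forcing with
$\|\phi(0)\|\le\sigma$ and $|f|\le\sigma$. A control law is any causal rule that
computes the inputs from $\phi$. It may be nonlinear and time dependent, and it
may depend on $\sigma$. The least possible excursion from the target $\phi=0$
and the critical noise are
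\[
E(\sigma)=\inf_{\text{laws}}\ \sup_{\text{disturbances}}\ \sup_{t\ge0}\|\phi(t)\|,
\qquad \sigma_c=\sup\{\sigma:E(\sigma)<1/2\}.
\]
Likewise, $\gamma$ will denote the infimum over all laws of the worst ratio
$\|\phi(t)\|/\|\phi(0)\|$ for the linearized equation with $f=0$.

We prove three statements for $d=2,3$. First, for any $m$, any profiles and all
large $l$,
\begin{equation}
\label{volume}
\gamma\ge\Gamma\equiv\exp(cl^d/m),\qquad
E(\sigma)\ge\min\Big\{\Gamma\sigma,\ \frac{\sigma^{1/3}}{2l^2}\Big\}.
\end{equation}
Second, under the same assumptions,
\begin{equation}
\label{distance}
\sigma_c\le e^{-l/5}.
\end{equation}
The third statement is the main one. There are $m=2d+2$ fixed smooth profiles
such that, for every $0<\varepsilon\le1/8$, all $l\ge l_0(\varepsilon)$ and
every $Z$,
\begin{equation}
\label{main}
E(\sigma)\le\sigma^{1/3-\varepsilon}\qquad\text{whenever}\qquad
\sigma\le\exp(-C\varepsilon^{-2}\,l\log l).
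\end{equation}
The inputs that achieve (\ref{main}) are also bounded by
$\sigma^{1/3-\varepsilon}$, and each site measures only its own Voronoi cell.

We begin with (\ref{volume}), adapting the dimension count used for networks
\cite{pzb,olshevsky}. Let $L=l^{d+1}$, $Q=[-L/2,L/2]^d$ and
$q=\lfloor cl^d/m\rfloor$, with $c\le1$. Consider the functions that vanish
outside $Q$ and are given inside it by
\[
\psi_0(x)=p(x)\prod_{a=1}^d\cos^{2q+2}(\pi x_a/L),
\]
where $p$ is a real $L$-periodic trigonometric polynomial with wave vectors of
length at most $1/4$. They are of class $C^{2q+1}$ and form a space of dimension
at least $L^d/C$. At most $Cm(L/l)^d$ of the translated profiles meet $Q$. Hence,
if $c$ is small enough, there is a $\psi_0$ with $\|\psi_0\|_{L^2}=1$ such that
$\Delta^j\psi_0$ is orthogonal to every translated profile for all $j<q$. On
$Q$, this $\psi_0$ is a trigonometric polynomial with wave vectors of length at
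most $1/4+2\pi\sqrt d\,(q+1)/L\le1/2$. There are fewer than $L^d$ such wave
vectors, so Parseval's identity gives
\[
\|\psi_0\|\le1,\qquad\|\Delta^j\psi_0\|_{L^2}\le4^{-j}\quad(j\le q).
\]
Now define
\[
\psi(t)=e^{-t}\sum_{j<q}\frac{(-t)^j}{j!}\Delta^j\psi_0,\qquad\text{so that}\qquad
(\partial_t+A)\psi=e^{-t}\frac{(-t)^{q-1}}{(q-1)!}\Delta^q\psi_0 .
\]
Take $\phi(0)=\sigma\psi_0$ and $f=0$. Since $\psi(t)$ is orthogonal to all the
profiles, the inputs drop out of the identity
\[
\frac{d}{dt}\langle\psi,\phi\rangle
=\langle(\partial_t+A)\psi,\phi\rangle-\langle\psi,\phi^3\rangle .
\]
Suppose that $\|\phi(t)\|\le D$ for all $t$. Integrating over $t>0$, and using
$\int_0^\infty e^{-t}t^j\,dt=j!$ and
$\|\cdot\|_{L^1(Q)}\le L^{d/2}\|\cdot\|_{L^2(Q)}$, we find
\[
\sigma\le L^{d/2}\big(4^{-q}D+\tfrac43D^3\big).
\]
One of the two terms on the right is at least $\sigma/2$. Because
$L^{d/2}\le l^6$ and $4^q\ge2l^6\Gamma$ for large $l$, this proves the bound on
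$E$. For the linearized equation the term $D^3$ is absent, which proves the bound
on $\gamma$.

The bound (\ref{distance}) expresses the travel time of a control signal, an
effect described qualitatively in Ref.~\cite{gh}. Place the origin at distance
$l/2$ from a site. Then no input acts in the ball $|x|<l/2-1$. Take
$\phi(0)\equiv\sigma=e^{-l/5}$ and $f=0$, and suppose that $|\phi|\le1/2$ at all
times. The uncontrolled solution is
$\phi_*(t)=[1+(\sigma^{-2}-1)e^{-2t}]^{-1/2}$. In the ball, the difference
$\chi=\phi-\phi_*$ starts from zero, is bounded by $3/2$, and obeys
$\partial_t\chi=A\chi-V\chi$ with $V=\phi^2+\phi\phi_*+\phi_*^2\ge0$. Let $I(x)$
be the average of $e^{\omega\cdot x}$ over unit vectors $\omega$. Then
$(\partial_t-A)(e^{2t}I)=0$ and $I(0)=1$, while $I\ge e^{0.45l}$ on the boundary
of the ball for large $l$. By the maximum principle,
$|\chi(0,t)|\le\frac32e^{2t-0.45l}$. At $t=l/5$ this is exponentially small,
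whereas $\phi_*\ge2^{-1/2}$. This contradicts $|\phi|\le1/2$ and proves
(\ref{distance}).

The idea behind (\ref{main}) can be read off from (\ref{volume}). The volume in
the exponent would become a distance if each site had about $l^{d-1}$ inputs,
and the cubic term can supply them. Each site will run a fixed, rapidly varying
signal, the \emph{carrier}, whose field $\Phi$ passes through many spatial
shapes. A much weaker and shorter pulse, the \emph{gate}, creates a field
proportional to a fixed function $w$. The cubic term then delivers a kick of
shape $w\Phi^2$, so the timing of the gate selects the shape of the kick. This is
an instance of Coron's return method \cite{coron,cgr}. The difficulty is
quantitative: the kicks must cancel any disturbance at a cost of only
$\exp(Cl\log l)$, and the much stronger carrier must leave almost nothing behind.

The construction needs only that the unit balls around the sites are disjoint and
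that every point lies within distance $l$ of a site, so we may round $l$ up to an
integer. We will often use the estimate
\begin{equation}
\label{heat}
\|\partial^ke^{tA}\zeta\|\le e^t(k/t)^{k/2}\|\zeta\|,
\end{equation}
where $\partial^k$ is any product of $k$ derivatives along unit vectors. It
follows by splitting $t$ into $k$ equal parts, since a first derivative of the
heat kernel at time $s$ has $L^1$ norm $(\pi s)^{-1/2}$.

To define the profiles, fix a smooth even function $b\ge0$ supported in
$[-1/10,1/10]$, with $\int b=1$ and $b(0)>0$. Fix also a cutoff $\xi$ that is
supported in the unit ball, equals one near the cube $Q_0=[-1/10,1/10]^d$, and is
of Gevrey class two, meaning $\|\partial^k\xi\|\le C^{k+1}k!^2$. The four carrier
profiles and, for $d=3$, the two gates are
\begin{equation}
\label{profiles}
g_{a\nu}=\xi\,\partial_a^\nu e^{x_a^2},\qquad
w_\nu=b(x_1)\,b(x_2)\,b^{(\nu)}(x_3),\qquad a=1,2,\quad\nu=0,1 .
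\end{equation}
For $d=2$ there is one gate, $w_0=b(x_1)b(x_2)$. The $2d+2$ profiles are the
functions $g_{a\nu}$, $w_\nu$ and $\Delta w_\nu$.

Put $H_{a,2j+\nu}=\Delta^jg_{a\nu}$. On $Q_0$ we have
$H_{a,i}=h_i(x_a)e^{x_a^2}$, where the polynomials $h_i$ are generated by
$\sum_ih_i(x)s^i/i!=e^{2xs+s^2}$. Cauchy's estimate and multiplication of this
series by $e^{-s^2}$ give, respectively,
\begin{equation}
\label{hermite}
|h_i(x)|\le e^2\,i!\quad(|x|\le1/10),\qquad
(2x)^i=\sum_{j\le i/2}\frac{(-1)^j\,i!}{j!\,(i-2j)!}\,h_{i-2j}(x).
\end{equation}
Let $n=220\,l$. The kicks we will use are
\[
k=w_\nu F^2,\qquad F=H_{1,i}\pm H_{2,i'},\qquad0\le i,i'<2n .
\]
List them as $k_p=w_{\nu_p}F_p^2$, $p=1,\dots,P$, with each kick repeated $11n$
times. Thus $P\le176n^3$.

We now show that these kicks can imitate a point disturbance anywhere within
distance $l$. Let $t_1,\dots,t_P$ be times in $[0,1/l]$ that are at least $\tau$
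apart. The claim is that there are piecewise constant gains $K_p(y)$, defined for
$|y|\le l$, such that
\begin{equation}
\label{gains}
\sum_p|K_p(y)|\le\tau^{-Cl},\qquad\|r_y\|_{L^1}\le e^{-l},\qquad
r_y\equiv e^{lA}\delta_y-\sum_pK_p(y)\,e^{(l-t_p)A}k_p .
\end{equation}
As is usual in such problems \cite{twx}, we first prove a dual inequality. Let
$\|\zeta\|\le1$, $\psi(t)=e^{(l-t)A}\zeta$ and
$M=\max_p|\langle\psi(t_p),k_p\rangle|$. We will show that
\begin{equation}
\label{dual}
|\psi(y,0)|\le\tau^{-Cl}M+\tfrac12e^{-l}\qquad(|y|\le l).
\end{equation}
In the proof, $\lesssim$ denotes inequality up to a factor $C^l$, and $M'$ stands
for any quantity of the form $\tau^{-Cl}M$. Since $\tau\le1/l$, factors $l^{Cl}$
can be absorbed in $M'$. For $j\le22n$ we have $j!\lesssim l^j\lesssim j!$, and
by (\ref{heat}) all spatial derivatives of $\psi$ of order $j$ are $\lesssim1$
for $0\le t\le1/l$. We treat $d=3$ and indicate the changes for $d=2$ afterwards.

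The first step converts samples at different times into time derivatives. Fix a
kick $k$ and put $S(t)=e^t\langle\psi(t),k\rangle$, so that
$S^{(j)}(t)=(-1)^je^t\langle\Delta^j\psi(t),k\rangle$. By (\ref{hermite}),
$\|k\|_{L^1}\lesssim l^{4n}$, and hence $|S^{(11n)}|\lesssim l^{4n}$ on
$[0,1/l]$. Let $S_0$ be the Lagrange polynomial that interpolates $S$ at the
$11n$ times assigned to $k$. For $j\le n$,
\[
|S_0^{(j)}(0)|\le n!\,(11n)\,(2/\tau)^{11n}\,eM\le M'.
\]
By Rolle's theorem, every derivative of $S-S_0$ of order less than $11n$ vanishes
somewhere in $[0,1/l]$. Repeated integration therefore gives
$|(S-S_0)^{(j)}(0)|\le l^{j-11n}\sup|S^{(11n)}|$. Consequently,
\begin{equation}
\label{step1}
|\langle\Delta^j\psi(0),k\rangle|\lesssim M'+l^{-6n}\qquad(j\le n).
\end{equation}

The second step recovers the derivatives along $x_1$ and $x_2$. Let
$\tilde\psi=b*\psi(0)$, where the convolution acts on $x_3$ only. Fix $j\le n$
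and $\nu$, and set
\[
\Psi(x_1,x_2)=(\partial_3^\nu\Delta^j\tilde\psi)(x_1,x_2,0),\qquad
v=b(x_1)\,b(x_2)\,e^{x_1^2+x_2^2}.
\]
The two kicks that differ only by the sign in $F$ have difference
$4w_\nu H_{1,i}H_{2,i'}$. So (\ref{step1}) bounds
$\int v\,\Psi\,h_i(x_1)h_{i'}(x_2)$. Passing to monomials by (\ref{hermite})
costs a factor $\lesssim l^{4n}$, which gives
\[
\Big|\int v\,\Psi\,x_1^ix_2^{i'}\Big|\lesssim M'+l^{-2n}\qquad(i,i'<2n).
\]
Let $\Pi$ be the Taylor polynomial of $\Psi$ at the origin of degree $2n-1$, and
let $[\Pi]$ be the sum of the absolute values of its coefficients. On the support
of $v$ we have $|\Psi-\Pi|\lesssim1/(2n)!\lesssim l^{-2n}$. The weight $v$ is
bounded below on a fixed square around the origin. Expanding $\Pi$ in the
normalized Legendre polynomials of that square, whose coefficients grow at most
geometrically with the degree, gives $[\Pi]^2\lesssim\int v\,\Pi^2$. Therefore
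\[
[\Pi]^2\lesssim\int v\,\Pi\,\Psi+\int v\,\Pi\,(\Pi-\Psi)
\lesssim[\Pi]\,(M'+l^{-2n}).
\]
A derivative of $\Psi$ at the origin of order at most $n$ is bounded by
$n!\,[\Pi]$, and so is $\lesssim M'+l^{-n}$.

The third step extends this bound to a large ball. Substituting
$\partial_3^2=\Delta-\partial_1^2-\partial_2^2$, we can write any
$\partial^\alpha\tilde\psi(0)$ with $|\alpha|\le n$ as a signed sum of at most
$3^n$ of the derivatives just estimated. Hence
$|\partial^\alpha\tilde\psi(0)|\lesssim M'+l^{-n}$. Now expand $\tilde\psi(y)$ to
degree $n-1$, for $|y|\le2l$. We have $\sum_\alpha|y^\alpha|/\alpha!\le e^{6l}$,
and by (\ref{heat}) the Taylor remainder is at most
\[
\frac{(2l)^n}{n!}\,e^l\Big(\frac nl\Big)^{n/2}
\le e^l\Big(\frac{2e}{\sqrt{220}}\Big)^n\le e^{l-n}.
\]
For large $l$ it follows that $|\tilde\psi(y)|\le M'+2e^{l-n}$ when $|y|\le2l$.

The last step removes the convolution. Let $J\psi=\psi-b*\psi$. Since $b$ is even
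and has unit mass, $\|J\psi\|\le\|\partial_3^2\psi\|/200$. Then (\ref{heat})
gives $\|J^l\psi(0)\|\le(e/100)^l$. We also have the identity
\[
\psi(0)=\sum_{j<l}J^j\tilde\psi+J^l\psi(0).
\]
At a point $|y|\le l$, the $j$th term is at most $2^j$ times the supremum of
$|\tilde\psi|$ on the ball of radius $2l$. This proves (\ref{dual}). For $d=2$
one takes $\tilde\psi=\Psi=\psi(0)$, and neither the substitution for
$\partial_3^2$ nor the last step is needed.

To deduce (\ref{gains}), consider the compact convex subset of $L^1$ formed by
the sums $\sum_pK_pe^{(l-t_p)A}k_p$ with $\sum_p|K_p|\le\tau^{-Cl}$. If its
distance from $e^{lA}\delta_y$ exceeded $\frac12e^{-l}$, the Hahn-Banach theorem
would give a $\zeta$ that violates (\ref{dual}). So suitable gains exist for each
$y$. Since $e^{lA}\delta_y$ depends continuously on $y$ in $L^1$, they can be
made piecewise constant at the price of doubling the error.

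Next we construct a carrier that takes the shape $F_p$ at time $t_p$. Let
$N\ge n$ be an integer and suppose that
\begin{equation}
\label{slots}
[P(N+1)+1]\,\tau\le1/l,\qquad t_p=[(p-1)(N+1)+1]\,\tau .
\end{equation}
Let $\theta$ be a Gevrey cutoff of class two, supported in $(-1/2,1/2)$ and equal
to one near zero. For a carrier profile $g$ and $j<n$, put
\[
\beta(t)=\theta(t/\tau)\,\frac{t^{N-j}}{(N-j)!},\qquad
X(t)=e^t\sum_{i=0}^N\beta^{(N-i)}(t)\,\Delta^ig .
\]
Series of this kind are familiar from motion planning for the heat equation
\cite{lmr}. We have $X(0)=\Delta^jg$, and the sum telescopes to give
\[
(\partial_t-A)X=e^t\beta^{(N+1)}g-e^t\beta\,\Delta^{N+1}g .
\]
The first term is an admissible input, and the second is a residual. The Gevrey
bounds give $|\beta^{(i)}|\le N^{CN}\tau^{N-j-i}$ and $\|\Delta^ig\|\le N^{CN}$
for $i\le N+1$.

Adding or subtracting two such fields produces a pulse $X_p$ that is supported in
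$|t|<\tau/2$ and satisfies $X_p(0)=F_p$. The cube of this pulse would by itself
excite the unstable modes far more strongly than the noise does. To prevent this,
we follow it by $N$ copies with alternating signs:
\begin{equation}
\label{carrier}
\Phi(x,t)=\sum_{z\in Z}\sum_{p=1}^P\sum_{s=0}^N(-1)^s\binom Ns^{1/3}
X_p(x-z,\,t-t_p-s\tau).
\end{equation}
The terms have disjoint supports, all within $0<t<1/l$, and
$\Phi(x,t_p)=F_p(x-z)$ near each site $z$. The function $(\partial_t-A)\Phi$ is
the sum of an input term and a residual $R$. Put $T=l+1$ and
$B_0=N^{CN}\tau^{-Cl}$, with $C$ sufficiently large. Then $\Phi$,
$\partial_t\Phi$ and the inputs are bounded by $B_0$, and
\begin{equation}
\label{residual}
|R|\le B_0\tau^N,\qquad
\Big\|\int_0^Te^{(T-t)A}\Phi^3\,dt\Big\|\le B_0\tau^N .
\end{equation}
Only the last bound needs an explanation. Cubing (\ref{carrier}) turns the
weights into $(-1)^s\binom Ns$. After a shift of the integration variable in each
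term, the sum over $s$ is an $N$th finite difference of the semigroup with step
$\tau$. Its operator norm is at most
$\tau^N\sup_{1\le t\le T}\|A^Ne^{tA}\|\le\tau^NN^{CN}$, by (\ref{heat}).

We can now choose the parameters. Let $B=\sigma^{-\varepsilon/7}$. For a number
$\kappa\ge220$ to be fixed, let $N$ be the least integer with
$N^{-\kappa N}\le\sigma$, and put $\tau=N^{-\kappa}$. Suppose that $l\ge\kappa$
and $\sigma\le\exp(-2\kappa^2l\log l)$. Then $N\ge\kappa l\ge n$, and
(\ref{slots}) holds because its left side is at most $CN^{4-\kappa}$. Moreover
$\sigma^2\le\tau^N\le\sigma$, so that
\[
B_0=(\tau^{-N})^{C(1/\kappa+l/N)}\le\sigma^{-4C/\kappa}.
\]
Taking $\kappa$ to be a large enough multiple of $1/\varepsilon$ gives
$B_0\le B$, and the assumption on $\sigma$ becomes the one in (\ref{main}). In
the same way we arrange that $e^T$, $1/\tau$ and $\sum_p\int|K_p|\,dy$ are at
most $B$. Note that $B\to\infty$ as $l\to\infty$. Finally, we define a tolerance
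$\eta$, a carrier amplitude $\mu$ and a gate duration $\tau'$ by
\[
\eta=B^2\sigma,\qquad\mu^3=B^{15}\eta,\qquad\tau'=B^{-5}.
\]
Since $\varepsilon\le1/8$, we have $\sigma\le B^{-56}$ and hence
$\mu\le B^{-13}$.

The controller works in cycles of length $T$. Suppose that $\|\phi(0)\|\le\eta$
at the start of a cycle. Each site measures the state in its Voronoi cell
$\Omega_z$, and these measurements determine the gate field $Y$:
\begin{equation}
\label{feedback}
c_{z,p}=\int_{\Omega_z}K_p(y-z)\,\phi(y,0)\,dy,\qquad
Y=\frac1{3\mu^2\tau'}\sum_{z,p}c_{z,p}\,
b\Big(\frac{t-t_p}{\tau'}\Big)\,w_{\nu_p}(x-z).
\end{equation}
Here $\sum_p\sup_z|c_{z,p}|\le B\eta$, so $\|Y\|\le C\mu B^{-9}$. Put
$\Theta=\mu\Phi+Y$, and choose the control term in (\ref{gle}) to be
$(\partial_t-A)\Theta-\mu R$. This choice is admissible, because $w_\nu$ and
$\Delta w_\nu$ are both among the profiles. Both $\Theta$ and the inputs are
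bounded by $2\mu B$.

The difference $\chi=\phi-\Theta$ equals $\phi$ at $t=0$ and at $t=T$. It obeys
\begin{equation}
\label{chi}
\partial_t\chi=A\chi-V\chi-\Theta^3+(f-\mu R),\qquad
V=\phi^2+\phi\Theta+\Theta^2\ge0,
\end{equation}
where $|f-\mu R|\le2\sigma$. Since $V\ge0$, the maximum principle gives
\[
\|\chi(t)\|\le e^T(\eta+8\mu^3B^3+2\sigma)\le C\mu^3B^4\le\mu B
\]
throughout the cycle. Therefore
\begin{equation}
\label{during}
\|\phi(t)\|\le3\mu B=3B^{20/3}\sigma^{1/3}\le\sigma^{1/3-\varepsilon},
\qquad|V\chi|\le C\mu^5B^6 .
\end{equation}

It remains to show that the cycle can be repeated. Duhamel's formula for
(\ref{chi}) reads
\begin{align}
\phi(T)={}&e^{TA}\phi(0)-3\mu^2\int_0^Te^{(T-t)A}\,\Phi^2Y\,dt\nonumber\\
&-\int_0^Te^{(T-t)A}\big[\mu^3\Phi^3+(3\mu\Phi Y^2+Y^3)+V\chi-(f-\mu R)\big]\,dt .
\label{duhamel}
\end{align}
By (\ref{residual}), (\ref{during}) and $\int_0^Te^{T-t}dt\le B$, the four
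contributions in the second line are at most
\[
\mu^3B\sigma,\qquad C\mu^3B^{-16},\qquad C\mu^5B^7,\qquad2B\sigma .
\]
Each of these is at most $C\eta/B$. In the first line, the $p$th gate pulse is
confined to $|t-t_p|\le\tau'$. Freezing $e^{(T-t)A}$ and $\Phi$ at $t=t_p$ in
each pulse changes the result by at most $C\tau'B^3\cdot B\eta=C\eta/B$. After
this replacement the first line becomes
\[
e^{TA}\phi(0)-\sum_{z,p}c_{z,p}\,e^{(T-t_p)A}k_p(\cdot-z)
=e^A\sum_z\int_{\Omega_z}\phi(y,0)\,r_{y-z}(\cdot-z)\,dy .
\]
Its absolute value is at most $\eta\,e^A\sum_z\bar r(\cdot-z)$, where
$\bar r=\int_{|y|\le l}|r_y|\,dy$. By (\ref{gains}),
$\|\bar r\|_{L^1}\le Cl^de^{-l}$. The kernels of $e^A$ centered at the sites have
a uniformly bounded sum, so the expression is at most $Cl^de^{-l}\eta$. Altogether,
for large $l$,
\begin{equation}
\label{contraction}
\|\phi(T)\|\le C\big(B^{-1}+l^de^{-l}\big)\eta\le\eta/2 .
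\end{equation}
Since $\sigma\le\eta$, induction shows that (\ref{during}) holds in every cycle.
This completes the proof of (\ref{main}).

When $f=0$, the same construction makes the target attracting. Because
$\eta=\sigma^{1-2\varepsilon/7}$, the bound (\ref{contraction}) allows us to
halve the design parameter $\sigma$ after each cycle, and then $\phi\to0$
exponentially. This works even where linear control is impossible. On the lattice
$l\mathbb Z^d$ with large $l$, more than $m$ unstable $l$-periodic Fourier modes
share one eigenvalue. Some combination of them is then orthogonal to every
profile, which is the symmetry obstruction of Ref.~\cite{symmetry}.

Finally, we combine the three statements. For the profiles (\ref{profiles}),
Eqs.~(\ref{distance}) and (\ref{main}) give
\begin{equation}
\label{threshold}
l/5\le\log(1/\sigma_c)\le Cl\log l .
\end{equation}
Since $\log\gamma\ge cl^d/m$, the critical noise eventually exceeds
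$\gamma^{-\alpha}$ for every $\alpha>0$. Equations (\ref{volume}) and
(\ref{main}) also determine the optimal response. As $l\to\infty$,
\begin{equation}
\label{cuberoot}
E(\sigma)=\sigma^{1/3+o(1)}\qquad\text{for}\qquad
l\log l\ll\log(1/\sigma)\le\tfrac32\log\Gamma .
\end{equation}
The power $3/2$ of Egolf and Socolar reappears here, at the point where the two
branches of the lower bound (\ref{volume}) meet up to a power of $l$. Their
estimate concerns linear feedback without a carrier, so it is not contradicted,
but it is not a limit on control in general.

In summary, the transient amplification in two and three dimensions is at least
exponential in the volume per input, whatever the feedback. Linear theory
therefore demands a density of inputs at least of order $1/\log(1/\sigma)$. For
the nonlinear equation, a density of order
$[\log\log(1/\sigma)/\log(1/\sigma)]^d$ is sufficient, and one of order
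$[\log(1/\sigma)]^{-d}$ is necessary. The saving requires excursions of size
$\sigma^{1/3+o(1)}$, which a fixed periodic carrier and a local linear feedback
attain. These results are asymptotic, the constants have not been optimized, and
the construction uses specially designed profiles. We do not know whether the
factor $\log l$ in (\ref{threshold}) can be removed.

\end{document}
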